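\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Tait's Conjecture on $-$achiral knots fails by a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a knot projection a {\bf Tait projection} if it is preserved by an orientation reversing involution of $S^3$ whose two fixed points lie on it. Ermotti, Quach Hongler and Weber proved that every alternating $-$achiral knot has a minimal projection of this kind. We show that for general hyperbolic knots this is not even asymptotically true:

For every $\eta>0$ there are infinitely many hyperbolic $-$achiral knots $K$ all of whose Tait projections have at least $(3/2-\eta)\,c(K)$ crossings.

The main step is a method for locating essential tangle spheres on an arbitrary projection.
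\end{abstract}

\section{Introduction}

The subject of this paper is the number of crossings needed to display the achirality of a knot. Recall that $K\subset S^3$ is {\bf $-$achiral} if some diffeomorphism of the pair $(S^3,K)$ reverses the orientations of both $S^3$ and $K$.

\begin{definition}
A projection $\Pi\subset S^2$ of a prime knot $K$ is a {\bf Tait projection} if some involution $\varphi$ of $(S^3,K)$ reverses the orientation of $S^3$, preserves $S^2$ and $\Pi$, and has two fixed points on $\Pi$. We write $c_T(K)$ for the least number of crossings of a Tait projection, and $c(K)$ for the crossing number.
\end{definition}

Since $K$ is prime, $\varphi$ is not a reflection in a sphere. We may therefore choose coordinates in which $S^2=\mathbb R^2\cup\{\infty\}$ and $\varphi(x)=-x$. The minimum defining $c_T(K)$ is taken over all involutions. It is finite for every hyperbolic $-$achiral knot.

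Tait's Conjecture on $-$achiral knots asserts that $c_T(K)=c(K)$. For alternating knots it is the main theorem of \cite{EQW}, and rests on the Flyping Theorem. Other symmetries of alternating knots are studied by the same means in \cite{Boyle}, \cite{CQ} and \cite{Lisca}.

Outside the alternating class the known obstruction is parity. A Tait projection has an even number of crossings. Thistlethwaite found a $-$achiral knot with 15 crossings \cite{HTW}, and Stoimenow found achiral knots of every odd crossing number from 15 on \cite{Stoimenow}. Parity accounts for one extra crossing, and leaves open whether Tait was right up to a bounded, or at least a negligible, error. The answer is no.

\begin{theorem}{(Main Theorem)}
For every $\eta>0$ there are infinitely many hyperbolic $-$achiral knots $K$ such that
$$c_T(K)\ \geq\ \Big(\frac32-\eta\Big)\,c(K).$$
\end{theorem}

Here is the reason behind the theorem. The map $x\mapsto -x$ preserves the unit sphere as well as the horizontal plane. Two invariant curves on the unit sphere can cross just twice. Two invariant curves in the plane cross $0$ or at least $4$ times. So a link made of great circles is cheaper on the sphere than on the plane.

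The difficulty is to make this work for a knot, which has no components to compare. We join the circles into a knot inside certain balls, called sites. In an unknown projection the sites may be placed wildly, and we must find enough of them to take the knot apart again. Lackenby \cite{Lackenby} treats a similar problem for composite knots with normal surfaces, at the price of a large constant factor, which we cannot afford. We use Fox colorings and planar separators instead. Localizing the solutions of a planar linear system by cutting along a sparse set is an idea from coding theory \cite{BPT}. Proposition 1 is a variant of the distance bounds of Hartshorn \cite{Hartshorn} and Li \cite{Li}.

{\bf The paper is organized as follows.}

In Section 2 we introduce ribbon decompositions and bound the number of their walls that an essential surface must cross.
\\
In Section 3 we construct the knots and show that they are hyperbolic.
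\\
In Section 4 we extract a family of essential spheres from an arbitrary Tait projection.
\\
In Section 5 we compare these spheres with the sites.
\\
In Section 6 we count crossings and prove the Main Theorem.

\section{Tight surfaces and ribbon decompositions}

\subsection{Tight surfaces}

Surfaces are transverse to the knot $K$ and remain so during isotopies. The points of $K$ on a surface are its {\bf punctures}. A circle on a surface is {\bf essential} if it bounds no disc of the surface with at most one puncture. A ball is {\bf trivial} if it meets $K$ in nothing or in one unknotted arc.

\begin{definition}
A {\bf c-disc} for a surface is a disc with at most one puncture which meets the surface exactly in its boundary, this boundary being essential. A {\bf tight surface} is a sphere with at least four punctures, or a torus without punctures, which has no c-disc.
\end{definition}

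A trivial ball contains no tight surface. We use three standard facts. The first two are innermost circle arguments. The third is obtained by removing innermost product regions, which exist by \cite[Proposition 5.4]{Waldhausen}.

(A) Suppose no member of a family of disjoint spheres has a c-disc whose interior avoids the family. Then the members with at least four punctures are tight.

(B) If $K$ is prime, the circles of intersection of two tight surfaces which are inessential on either one can be removed by isotopies across trivial balls.

(C) Let $K$ be prime and let $\mathcal A$, $\mathcal B$ be two families, each of disjoint tight surfaces. One can isotope $\mathcal A$ so that each of its members misses every member of $\mathcal B$ from which it can be isotoped off individually. If both families miss a third family of disjoint tight spheres, the isotopy can be taken in the complement of that family.

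\subsection{Ribbon decompositions}

Consider finitely many disjoint spheres, called {\bf walls}, each with at least six punctures. They cut $S^3$ into {\bf pieces} and $K$ into {\bf strands}. A {\bf ribbon} of width $m\geq3$ is a rectangle $[0,1]\times[1,m]$ embedded in a piece, meeting the walls in $\{0,1\}\times[1,m]$ and meeting $K$ in the $m$ strands $[0,1]\times\{1,\dots,m\}$. The part between two consecutive strands is a {\bf slat}. The two {\bf ends} of a slat are arcs on walls.

\begin{definition}
A {\bf ribbon decomposition} consists of walls and, in each piece, of disjoint ribbons containing all the strands, such that:
\\
(R1) no piece contains an unpunctured c-disc for a wall;
\\
(R2) the strands which leave a wall $F$ on a given side do not all end on one wall $F'\neq F$.
\end{definition}

\begin{lemma}
If $K$ has a ribbon decomposition, the walls are tight and $K$ is prime. A tight surface disjoint from the walls can be isotoped to meet each ribbon in arcs which cross its whole width.
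\end{lemma}

{\bf Proof.} Suppose a piece contains a once-punctured c-disc $\Delta$. Let $R$ be a slat adjacent to the puncture, and choose $\Delta$ to meet $R$ in as few components as possible. The arc of $\Delta\cap R$ starting at the puncture cuts a triangle off $R$. Any other component inside this triangle could be removed by surgery, using (R1). Surgery along the triangle now gives an unpunctured disc, whose boundary is $\partial\Delta$ pushed across one puncture. By (R1) this boundary encloses no puncture, so $\partial\Delta$ is inessential, a contradiction. By (A) the walls are tight.

Suppose a twice-punctured sphere bounds no trivial ball. Surgery along innermost discs of the walls gives such a sphere inside a piece. Ribbons have width at least 3, so this sphere meets some slat in an arc with both endpoints on one strand. After removal of circles, the disc cut off by that arc shows that the sphere bounds a trivial ball. Hence $K$ is prime.

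Finally, let $Q$ be a tight surface in a piece, and remove its circles of intersection with the slats. An outermost arc with both endpoints on one strand would give a c-disc for $Q$. So all arcs cross their slats.

\vskip.1in

A {\bf slat circle} on a wall $F$ is the boundary of a neighbourhood in $F$ of an end of a slat. The {\bf gap} $\mathrm{gap}(F)$ is the least distance, in the curve graph of the punctured sphere $F$, between slat circles coming from the two sides of $F$. Recall that two circles meeting in $i$ points are at distance at most $2i+1$, and that pseudo-Anosov classes have positive translation length \cite{MM}.

\begin{proposition}
Let $Q$ be a tight surface with $p$ punctures, and let $\mathcal F(Q)$ be the set of walls from which $Q$ cannot be isotoped off. Then
$$\sum_{F\in\mathcal F(Q)}\big(\mathrm{gap}(F)-6\big)\ \leq\ 25p .$$
\end{proposition}

{\bf Proof of the proposition.} Colour the pieces black and white, so that each wall separates the two colours. By (B) we may assume that all circles of $Q$ on the walls are essential. Let $p_b$ and $p_w$ be minus the Euler characteristics of the black and white parts of $Q\setminus K$. Every component of these parts has $\chi\leq0$, and $p_b+p_w\leq p$. For each $F\in\mathcal F(Q)$ fix a circle $q_F$ of $Q\cap F$.

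We shall find integers $m_F,n_F\geq0$ with $\sum m_F\leq p_b$ and $\sum n_F\leq 6p_b$, such that every black slat circle on $F$ is within $m_F+4n_F+3$ of $q_F$. The same argument applies to the white side, from the same initial position. Adding the two estimates proves the proposition.

{\bf Step 1.} We simplify the intersection of $Q$ with the black slats. Circles are removed by isotopy. As in Lemma 1, no arc has both endpoints on one strand. Suppose an outermost arc returns to the same end of a slat, or joins an end to a strand. Push $Q$ across the disc or triangle which it cuts off, and then remove inessential circles.

This reduces the intersection with the black slats, and replaces the circles on one wall by circles disjoint from them up to isotopy. The push raises the Euler characteristic of the black part by one. This gain is lost only if an unpunctured black disc is then removed. In that case the arc was inessential or lay in an annulus, and no new isotopy class of circle appears.

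Let $m_F$ be the number of pushes which create a new class on $F$. Then $\sum m_F\leq p_b$. For $F\in\mathcal F(Q)$ the set $Q\cap F$ is never empty, and its final circles are within $m_F+1$ of $q_F$.

{\bf Step 2.} Each arc of $Q$ in a black slat now joins the two strands or the two ends. Call the latter arcs {\bf vertical}, and cut the black part of $Q\setminus K$ along them. Give each resulting component the index $-\chi+\frac14(\text{number of corners})$. The indices add up to at most $p_b$.

No component is a disc with two corners. Such a disc, together with part of a slat, would make a strand parallel to a wall, contrary to (R1). So all indices are non-negative. Discs with four corners will be called {\bf rectangles}. Any other component has at most 12 times as many corners as its index. Let $n_F$ be the number of sides lying on $F$ of the non-rectangular components with corners. Then $\sum n_F\leq6p_b$.

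{\bf Step 3.} The black slats and the rectangles form an $I$-bundle $X$ over a graph. Let $\Lambda=X\cap F$. This graph contains all the punctures of $F$. We claim that it is disconnected.

Suppose not, and consider the component of $X$ which meets $F$. If it is a product, all black strands leaving $F$ end on one other wall, contrary to (R2). Otherwise a neighbourhood of it is a twisted $I$-bundle over a non-orientable surface. Each boundary circle of this surface is parallel, along the fibres, to the boundary of a complementary disc of $\Lambda$ in $F$, and these discs are distinct. Capping off gives a closed non-orientable surface embedded in $S^3$, which is impossible.

So some boundary circle $\alpha$ of a neighbourhood of $\Lambda$ separates two components of $\Lambda$. Each component contains an end of a ribbon, so $\alpha$ is essential. It misses the black slat circles, and it meets $Q\cap F$ in at most $2n_F$ points. The required distance is thus at most $(m_F+1)+(4n_F+1)+1$.

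{\bf End of proof of the proposition.}

\section{Construction of the knots}

\subsection{The constants}

We need the following form of the planar separator theorem.

\begin{lemma}
There is a constant $a\geq1$ with the following property. Let $\Pi$ be a Tait projection with $C$ crossings and let $r\geq1$. One can delete a $\varphi$-invariant set of at most $aC/\sqrt r$ crossings so that each component of the remaining graph has at most $2r$ crossings and is joined to the deleted crossings by at most $a\sqrt r$ edges.
\end{lemma}

{\bf Proof.} By \cite{Frederickson}, one can delete $O(n/\sqrt r)$ vertices from a planar graph with $n$ vertices so that each remaining component has at most $r$ vertices and $O(\sqrt r)$ deleted neighbours. Apply this to the planar graph $\Pi/\varphi$, whose degrees are at most 4, and lift.

\vskip.1in

{\bf Notation.} Fix $0<\varepsilon<1/100$. Choose in this order:
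\\
1) an odd integer $w\geq 1+16a^2/\varepsilon^3$;
\\
2) an integer $d\geq 2w/\varepsilon$, prime to $w$ and large in terms of $w$;
\\
3) an integer $k$, large in terms of $w$ and $d$.
\\
Put
$$r=(16ad/\varepsilon^2)^2,\qquad \kappa=a\sqrt r,\qquad M=\lceil \varepsilon kd/w\rceil,\qquad P=\varepsilon^2k^2d .$$
Then $\kappa\geq2d+2w$, $\ \kappa/(w-1)\leq\varepsilon d$ and $P/w\leq\varepsilon Mk$. Let $\iota(x)=-x$.

\subsection{The great circles}

Put $t=\lceil3\log_2k\rceil$. Choose a tournament on $k$ players such that:
\\
(T1) there are no two disjoint sets of $t$ players with every player of the first beating every player of the second;
\\
(T2) for disjoint sets $A$ and $B$, at most $k^2/8+k^{3/2}$ games are won by a player of $A$ against a player of $B$.
\\
A random tournament will do. The two conditions fail with probabilities at most $k^{2t}2^{-t^2}$ and, by Hoeffding's inequality, $3^ke^{-8k}$.

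Take $k$ great circles in general position on the unit sphere, one for each player. At both points where two of them meet, let the winner pass above, that is, farther from the origin. We obtain an $\iota$-invariant link $L$. Three players who beat each other cyclically give the Borromean rings.

Draw one more great circle $E$. One half of $E$ meets the circles at points $x_1,\dots,x_k$, numbered in order. Put $\bar x_i=\iota x_i$. These $2k$ points are the vertices of an $\iota$-invariant graph $G$ with three kinds of edges:
\\
1) the {\bf main edges} $e_i$ and $\iota e_i$, the two halves of the $i$-th circle;
\\
2) the {\bf rails}, the arcs $x_ix_{i+1}$ and $\bar x_i\bar x_{i+1}$ of $E$;
\\
3) two straight {\bf bridges}, from $x_1$ to $\bar x_1$ through $0$, and from $x_k$ to $\bar x_k$ through $\infty$.

Replace each vertex $x$ by a small ball $B_x$, called a {\bf site}. Replace the main edges by ribbons of width $d$ lying flat on the sphere, and the other edges by flat ribbons of width $w$, all invariantly. The strands of these ribbons are the {\bf outer strands}. Each site receives $2d+2w$ of them. The middle strands of the two bridges pass through $0$ and $\infty$.

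\subsection{The sites}

Fix a two-string tangle $T$ whose boundary sphere has no compressing disc and whose exterior is atoroidal, for instance the sum of the rational tangles $1/2$ and $1/3$ \cite{Wu}.

The sites $B_{x_i}$ all have the same interior. A straight {\bf radial ribbon} of width $d$ runs across the site. Along it are placed $M$ {\bf gadgets}. The $g$-th gadget consists of:
\\
1) two small balls $V_g$ and $V_g'$, on opposite sides of the radial ribbon;
\\
2) an {\bf upper ribbon} of width $w$ joining them above the radial ribbon;
\\
3) a {\bf lower ribbon} of width $4w+2$ joining them below the radial ribbon.
\\
Further ribbons of width $w$ join the boundary of the site to $V_1$, each $V_g'$ to $V_{g+1}$, and $V_M'$ to the boundary. They pass below the radial ribbon when they cross it.

Each small ball receives $6w+2$ strands. Inside $V_g$ put two ribbons of widths $w$ and $2w+1$ along the strings of $T$. Inside $V_g'$ put the mirror image, so that the lower ribbon joins corresponding points.

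The walls are the boundaries of the sites and of the small balls. Along each wall the two sides are glued by a braid, which we now choose. At $\bar x_i$ everything is defined by applying $\iota$.

{\bf First choice: the connections.} Products of cubes of half-twists realize all permutations. With them we can prescribe how a ball without closed components pairs the strands arriving at it.

The walls and strands of a site form a connected graph with even degrees. Pair the strands at the small balls as an Euler tour of this graph does. Then the site has no closed component.

Next consider the outer strands modulo $\iota$. They form a path of $w$-fold edges with loops at its vertices, together with two half-edges ending at $0$ and $\infty$. Start from $0$ and run $w$ times along the path, alternately forwards and backwards. At the first visit to a vertex run through all its loops, beginning with a main strand. Finish at $\infty$. Pair the strands at the sites as this trail does.

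The result is an $\iota$-invariant knot, so it is $-$achiral and has Tait projections. Along the knot, the outer strands next to the strand through $0$ are main strands, and those next to the strand through $\infty$ are rail strands.

{\bf Second choice: the gaps.} Along each wall insert a high power of a pseudo-Anosov braid which is pure and acts trivially on Fox 3-colorings. We arrange that
$$\mathrm{gap}\geq 6+25w\ \text{ for small balls},\qquad \mathrm{gap}>6+25\kappa\ \text{ for sites}.$$
The number of crossings used at a small ball depends only on $w$. The number used at the wall of a site is bounded independently of $k$. We call the resulting knot $K$.

For $d$ large, a gadget together with the adjoining ribbon costs at most $8wd$ crossings. Projecting on the unit sphere, we get for $k$ large
\begin{equation}
c(K)\ \leq\ k(k-1)d^2+16kMwd+O(k)\ \leq\ (1+17\varepsilon)k^2d^2 .
\end{equation}

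\subsection{Properties of $K$}

\begin{lemma}
These walls and ribbons form a ribbon decomposition of $K$. Moreover:
\\
(i) every tight sphere has at least $w$ punctures;
\\
(ii) a tight sphere with at most $\kappa$ punctures can be isotoped off the walls of all the sites;
\\
(iii) $K$ is hyperbolic.
\end{lemma}

{\bf Proof.} Condition (R2) is clear. To check (R1), let $\Delta$ be an unpunctured disc in a piece, with boundary on a wall $F$.

Suppose first that the piece is not a small ball. Its other walls are connected to each other by strands avoiding $F$. So they lie on one side of $\Delta$, together with all strands ending on them. The only remaining strands are the radial ones, when $F$ bounds a site. Each of these links a loop made of an upper and a lower strand, so it lies on the same side. Hence $\partial\Delta$ is inessential.

In a small ball, take an unpunctured c-disc meeting the slats minimally. It meets them only in arcs joining their two ends. An outermost such arc would make a string of $T$ parallel to the boundary. So the disc misses the ribbons and compresses the boundary of $T$, which is impossible.

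Statement (ii) follows from Proposition 1 and (C). For the same reasons a tight sphere with fewer than $w$ punctures can be isotoped off all the walls. By Lemma 1 it then crosses a ribbon, which is absurd. This proves (i).

Since $K$ is prime, an essential torus in its exterior is tight. It can be isotoped off the walls, and then off the ribbons. It does not lie in a small ball, by the choice of $T$.

Each other piece, with its ribbons removed, is the exterior of a graph, and its group is free. Indeed, the graph has a spanning tree which never passes above anything. For $G$, take the rails and the bridge through $0$. For a site, take the lower ribbons and all the joining ribbons but the first. The Wirtinger relations successively define all arcs of the other edges from one arc on each edge; for $G$, sweep each hemisphere bounded by $E$. They then define the arcs of the tree, and only the one redundant relation is left. A free group contains no torus group, so $K$ is atoroidal. A non-trivial achiral knot is not a torus knot, so (iii) follows from \cite{Thurston}.

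\vskip.1in

A {\bf coloring} is a homomorphism from $\pi_1(S^3\setminus K)$ to the group of maps $z\mapsto\pm z+u$ of $\mathbb F_3$ which sends meridians to reflections. Colorings form a vector space, which any projection identifies with its space of Fox 3-colorings. A coloring is {\bf trivial on} a connected region $R$ if the image of $\pi_1(R\setminus K)$ has order at most 2.

\begin{lemma}
Each gadget $g$ has a space $U_g$ of colorings, of dimension at least $w$, which vanish outside $g$. A sum of elements of these spaces is non-trivial on $V_g$ exactly when its term in $U_g$ is non-zero.
\end{lemma}

{\bf Proof.} The tangle in $V_g$ has $3w+1$ strings, so its colorings form a space of dimension at least $3w+1$. Those which vanish on the $2w$ endpoints not on the lower ribbon form a space of dimension at least $w+1$. Extend such a coloring along the lower ribbon, where it is multiplied by $(-1)^d$. Extend it over $V_g'$ by reflection, and by zero elsewhere. The inserted braids do not change boundary colors. A non-zero coloring of this kind takes both zero and non-zero values in $V_g$.

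\begin{lemma}
Consider the graph whose vertices are the sites and whose edges are the outer strands. Its only automorphism which reverses the cyclic order of the edges along $K$ is $\iota$.
\end{lemma}

{\bf Proof.} Composing such an automorphism with $\iota$ gives a rotation $\tau$ of the cyclic order. The graph is a ladder. Its rails have multiplicity $w$, its inner rungs $2d$, and its two extreme rungs $2d+w$. So $\tau^2$ preserves each rung. A rotation acts freely, so the order of $\tau^2$ divides $2d$ and $2d+w$. Hence $\tau^2=1$.

If $\tau\neq1$ it is the half-turn, which takes the strand through $0$ to the strand through $\infty$. But the neighbours of the first lie on rungs, and those of the second on rails.

\section{The spheres determined by a Tait projection}

{\bf From now on $\Pi$ is a Tait projection of $K$ with $C\leq2k^2d^2$ crossings, and $\varphi$ is its involution.} We do not assume any relation between $\varphi$ and $\iota$.

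\begin{proposition}
There are a $\varphi$-invariant family $\Gamma$ of disjoint circles in $S^2\setminus\{0,\infty\}$, each meeting $\Pi$ in at most $\kappa$ points, and a $\varphi$-invariant family $\mathcal Q$ of disjoint tight spheres, such that:
\\
(a) each sphere has at most $\kappa$ punctures, and the total number of punctures is at most $P$;
\\
(b) each $S\in\mathcal Q$ is the union of disjoint discs, called {\bf scars}, and of a connected surface which projects into a circle $\gamma_S\in\Gamma$; a scar has at most one puncture, and at most $\varepsilon d$ scars of $S$ are punctured;
\\
(c) there is a space $U$ of colorings, of codimension at most $P$, such that each component $R$ of $S^3\setminus\bigcup\mathcal Q$ is of one of two types: either every element of $U$ is trivial on $R$, or the colorings of $K$ have at most $3^{8r}$ restrictions to $R$ up to conjugacy.
\end{proposition}

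{\bf Proof of the proposition.}

{\bf Step 1.} Delete crossings as in Lemma 2. At most $4aC/\sqrt r\leq P/2$ edges of $\Pi$ are incident to deleted crossings. Let $U$ be the space of colorings which vanish on these edges. Take invariant disjoint thin neighbourhoods of the remaining components, and let $\Gamma$ be the set of their boundary circles.

Each $\gamma\in\Gamma$ bounds a disc $D_\gamma\subset\mathbb R^2$. Form the sphere $\partial(D_\gamma\times[-h_\gamma,h_\gamma])$. The heights $h_\gamma$ are taken invariant, larger than the height of $K$, and increasing with inclusion, so that the spheres are disjoint. Their top and bottom discs are the initial scars.

The group of each complementary region is generated by the Wirtinger meridians in it. For a region over a remaining component there are at most $8r$ of these. On every other region $U$ is trivial. So the alternative of (c) holds.

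{\bf Step 2.} We compress the family invariantly along c-discs whose interiors avoid it, using unpunctured discs as long as there are any.

A suitable disc can always be chosen disjoint from its image under $\varphi$. For unpunctured discs this is the equivariant loop theorem \cite{MY}, since $\varphi$ acts freely on the exterior of $K$. A once-punctured c-disc lifts to a compressing disc in the double branched cover. Apply the same theorem there to the group of order 4 formed by the lifts of $\varphi$ and of the identity. Passing to a parallel disc, we may assume that the stabilizer of the disc obtained preserves its sides. It then contains no lift of $\varphi$, because these reverse orientation and have only isolated fixed points. The disc therefore descends to a c-disc disjoint from its image.

Isotope the boundaries of the two discs off the existing scars, compress along both, and declare the new discs to be scars. Each sphere remains a connected part of one vertical annulus, completed by scars.

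Compression along a once-punctured disc creates no unpunctured c-disc, since such a disc could be pushed out of the new handle. The process stops, because the sum of $p-3$ over the spheres with $p\geq4$ punctures decreases. By (A) the final spheres with at least four punctures are tight. They form $\mathcal Q$.

{\bf Step 3.} A compression cuts one region and adds a 2-handle to another. Both operations preserve the alternative of (c). The final spheres with at most two punctures bound trivial balls, which contain no member of $\mathcal Q$. Absorbing the outermost of these balls into the adjacent regions also preserves the alternative. This proves (c).

The sum of $p-2$ over the punctured descendants of a sphere never increases, and $p\leq2(p-2)$ for $p\geq4$. This proves (a).

The punctured scars of $S$ replace disjoint discs of the original sphere. The sphere split off when such a scar was created had at least four punctures, and from then on only once-punctured discs were used. So it has a tight descendant, which has at least $w$ punctures by Lemma 3. The disc replaced by the scar therefore had at least $w-1$ punctures. Thus $S$ has at most $\kappa/(w-1)\leq\varepsilon d$ punctured scars.

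{\bf End of proof of the proposition.}

\section{The position of the spheres with respect to the sites}

By (C), we may isotope the ribbon decomposition so that a wall meets a sphere of $\mathcal Q$ only when this is unavoidable. By Lemma 3, the walls of the sites then miss $\mathcal Q$.

\subsection{Most sites contain a sphere}

\begin{proposition}
For all but at most $8\varepsilon k$ indices $i$, the site $B_{x_i}$ contains a sphere $S_i\in\mathcal Q$ which meets every radial strand of that site.
\end{proposition}

{\bf Proof of the proposition.} Call a gadget {\bf clean} if $\mathcal Q$ misses its two balls, one of its upper strands and one of its lower strands. There are three ways not to be clean.
\\
1) One of its walls meets $\mathcal Q$. By Proposition 1 there are at most $P/w$ such walls.
\\
2) One of its balls contains a sphere of $\mathcal Q$. By Lemma 3 there are at most $P/w$ spheres.
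\\
3) All its upper strands, or all its lower strands, meet $\mathcal Q$. This uses at least $w$ punctures.
\\
So at most $3P/w\leq3\varepsilon Mk$ gadgets are not clean. All but at most $6\varepsilon k$ sites therefore have at least $M/2$ clean gadgets.

Suppose that, in such a site, the balls of all clean gadgets lie in one component $R$ of the complement of $\mathcal Q$. By Lemma 4 the colorings have at least $2^{M/2}$ non-conjugate restrictions to $R$. This exceeds $3^{8r}$ for $k$ large, so $U$ is trivial on $R$. Take the direct sum of the spaces $U_g$ over the clean gadgets of all the sites in this situation. By Lemma 4 it meets $U$ only in zero, so its dimension is at most $P\leq\varepsilon wMk$. Hence there are at most $2\varepsilon k$ such sites.

In each remaining site, some $S\in\mathcal Q$ separates two clean gadgets. It lies inside the site and bounds a ball there. This ball contains the loop formed by the two balls and the two untouched strands of one of these gadgets. Every radial strand links that loop once, so it enters the ball and meets $S$.

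\subsection{The involution $\varphi$ permutes the sites as $\iota$ does}

The spheres $\varphi(\partial B_x)$ are tight, miss $\mathcal Q$, and have $2d+2w\leq\kappa$ punctures. By Lemma 3 and (C), an isotopy of $(S^3,K)$ supported away from $\mathcal Q$ carries the balls $\varphi(B_x)$ to balls $B'_x$ whose boundaries miss the walls of the sites.

\begin{proposition}
The ball $B_x'$ meets exactly one site, namely $B_{\iota x}$, and one of these two balls contains the other. Between their boundaries $K$ consists of $2d+2w$ arcs running from one boundary to the other. For each outer strand $\sigma$, the image of $\varphi(\sigma)$ under the isotopy agrees with $\iota\sigma$ outside these pairs of balls.
\end{proposition}

{\bf Proof of the proposition.} The ball $B_x'$ contains a tight sphere with $6w+2$ punctures, the image of the wall of a small ball. If $B_x'$ missed all the sites, Lemma 1 would apply to this sphere. It has fewer than $d$ punctures, so it could cross only rails and bridges, and $w$ would divide $6w+2$. Hence $B_x'$ meets a site.

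All the sites and all the balls $B_x'$ are homeomorphic as tangles. No such tangle contains two disjoint copies of itself. Indeed, let $n$ be the number of its colorings which send the group of the punctured boundary onto a fixed subgroup of order 2. Then $2\leq n<\infty$ by Lemma 4, and two disjoint copies would give $n\geq n^2$.

If $B_x'$ meets $B_y$, the two balls are nested or their union is $S^3$. In the second case $B_y$ would contain all the other balls $B_z'$, which we have just excluded. No ball of either family contains two of the other. So nesting defines a bijection between the two families.

Suppose $B_y\subset B_x'$. Each of the $2d+2w$ outer strands at $B_y$ ends at another site, so it crosses $\partial B_x'$. This accounts for all the punctures of $\partial B_x'$. The case $B_x'\subset B_y$ is symmetric. It follows that $\varphi$ induces an automorphism of the graph of Lemma 5, which reverses the cyclic order. By that lemma it is $\iota$.

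\vskip.1in

{\bf Notation.} We write $B^+_y$ for the larger of the two nested balls at the vertex $y$. These $2k$ balls are disjoint, and $B_y^+$ meets only the outer strands incident to $y$.

\section{Proof of the Main Theorem}

Call $i$ {\bf good} if Proposition 3 provides a sphere $S_i$. Write $\gamma_i$ for the circle of $\Gamma$ attached to $S_i$. Note that $\varphi S_i\subset B^+_{\bar x_i}$.

{\bf Step 1.} We recover the great circles. Let $i$ be good and let $\sigma$ be a strand of the ribbon $e_i$ or $\iota e_i$. Follow $K$ from $\sigma$ into $B_{x_i}$. If it continues as a radial strand, let $p(\sigma)$ be the first point of $S_i$ which it meets. These points are distinct, since each is reached from outside the ball bounded by $S_i$.

Call a strand $\sigma$ of $e_i$ {\bf usable} if $p(\sigma)$ and $p(\iota\sigma)$ are both defined and lie outside the scars. At most $2w+\varepsilon d\leq2\varepsilon d$ strands of $e_i$ are not usable.

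Let $\sigma$ be usable. By Proposition 4, the arc $\omega_\sigma$ of $K\setminus(S_i\cup\varphi S_i)$ which runs along $\sigma$ joins $p(\sigma)$ to $\varphi p(\iota\sigma)$. Its image $\varphi\omega_\sigma$ is the arc which runs along $\iota\sigma$. By Proposition 2(b), we can join $p(\sigma)$ to $p(\iota\sigma)$ by an arc $\lambda_\sigma\subset S_i$ which avoids the other punctures and projects into $\gamma_i$.

Choose a usable strand $\sigma$ for each good $i$, and put
$$L_i=\omega_\sigma\cup\lambda_\sigma\cup\varphi\omega_\sigma\cup\varphi\lambda_\sigma .$$
This is a $\varphi$-invariant closed curve which avoids the fixed points. Outside $B^+_{x_i}\cup B^+_{\bar x_i}$ it consists of $\sigma$ and $\iota\sigma$, and no other $L_j$ enters these two balls. Hence the $L_i$ form a link which is link-homotopic to the corresponding sublink of $L$.

{\bf Step 2.} Few pairs have disjoint projections. Let $H$ be the set of pairs of good indices for which the projections of $L_i$ and $L_j$ are disjoint.

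Suppose $\{i,j\}$ and $\{i,l\}$ belong to $H$, where $j$ beats $i$ and $i$ beats $l$. Then $L_i\cup L_j\cup L_l$ is split. It is therefore not link-homotopic to the Borromean rings \cite{Milnor}, and so $j$ beats $l$. By (T1), each $i$ either wins fewer than $t$ of its games in $H$ or loses fewer than $t$ of them.

After we discard at most $kt$ pairs, every player wins all its remaining games in $H$ or loses them all. By (T2),
$$|H|\ \leq\ k^2/8+k^{3/2}+kt .$$

{\bf Step 3.} Most other pairs cost four crossings. Call a pair of good indices {\bf spoiled} if, for one of its orderings $(i,j)$, the projection of $L_j$ meets $\gamma_i\cup\varphi\gamma_i$. In that case one of the two arcs of $K$ in $L_j$ contains a point lying over these circles. There are at most $2\kappa$ such points, and each lies on at most two of our curves. So at most $4\kappa k$ pairs are spoiled.

For a pair which is not spoiled, the two projections meet only at crossings of $\Pi$. Under the map $z\mapsto z^2$ of $\mathbb R^2=\mathbb C$, they doubly cover two transverse closed plane curves. These meet in an even number of points. So the projections of $L_i$ and $L_j$ meet in a multiple of 4 points.

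At least $(1-8\varepsilon)k$ indices are good. For $k$ large, at least $(3/8-9\varepsilon)k^2$ pairs of good indices are therefore neither spoiled nor in $H$. Whatever usable strands we chose, $\Pi$ has at least
$$4\,(3/8-9\varepsilon)\,k^2$$
crossings between chosen arcs of $K$ with different indices.

{\bf Step 4.} Choose the usable strands independently and uniformly at random. The sets $\omega_\sigma\cup\varphi\omega_\sigma$ have disjoint interiors, for all $i$ and $\sigma$. So a given crossing of $\Pi$ is counted in Step 3 with probability at most $((1-2\varepsilon)d)^{-2}$. Taking expectations,
\begin{equation}
C\ \geq\ 4\,(1-2\varepsilon)^2\,(3/8-9\varepsilon)\,k^2d^2 .
\end{equation}
We assumed $C\leq2k^2d^2$, but (2) is obvious otherwise. Thus (2) holds with $C=c_T(K)$. Together with (1) it gives
$$\frac{c_T(K)}{c(K)}\ \geq\ \frac{4(1-2\varepsilon)^2(3/8-9\varepsilon)}{1+17\varepsilon},$$
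and the right-hand side tends to $3/2$ as $\varepsilon\to0$. The knots are hyperbolic by Lemma 3. By (2), letting $k$ grow produces infinitely many of them.

{\bf End of proof of the Main Theorem.}

\vskip.1in

{\bf Comments.} 1) In particular $c_T(K)-c(K)$ is unbounded on hyperbolic $-$achiral knots, and can grow linearly with $c(K)$.
\\
2) The constant $3/2$ comes from Step 2, and we do not claim that it is optimal. We have not determined whether the ratio $c_T(K)/c(K)$ is bounded.

\begin{thebibliography}{99}

\bibitem{Boyle} K. Boyle, Involutions of alternating links, Proc. Amer. Math. Soc. 149 (2021), 3113--3128.

\bibitem{BPT} S. Bravyi, D. Poulin and B. Terhal, Tradeoffs for reliable quantum information storage in 2D systems, Phys. Rev. Lett. 104 (2010), 050503.

\bibitem{CQ} A. F. Costa and C. V. Quach Hongler, Periodic projections of alternating knots, arXiv:1905.13718.

\bibitem{EQW} N. Ermotti, C. V. Quach Hongler and C. Weber, A proof of Tait's Conjecture on alternating $-$achiral knots, arXiv:1103.3203.

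\bibitem{Frederickson} G. N. Frederickson, Fast algorithms for shortest paths in planar graphs, with applications, SIAM J. Comput. 16 (1987), 1004--1022.

\bibitem{Hartshorn} K. Hartshorn, Heegaard splittings of Haken manifolds have bounded distance, Pacific J. Math. 204 (2002), 61--75.

\bibitem{HTW} J. Hoste, M. Thistlethwaite and J. Weeks, The first 1,701,936 knots, Math. Intelligencer 20 (1998), 33--48.

\bibitem{Lackenby} M. Lackenby, The crossing number of composite knots, J. Topol. 2 (2009), 747--768.

\bibitem{Li} T. Li, Heegaard surfaces and the distance of amalgamation, Geom. Topol. 14 (2010), 1871--1919.

\bibitem{Lisca} P. Lisca, On alternating transvergent diagrams, arXiv:2612.38917.

\bibitem{MM} H. Masur and Y. Minsky, Geometry of the complex of curves I: Hyperbolicity, Invent. Math. 138 (1999), 103--149.

\bibitem{MY} W. Meeks and S.-T. Yau, The equivariant Dehn's lemma and loop theorem, Comment. Math. Helv. 56 (1981), 225--239.

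\bibitem{Milnor} J. Milnor, Link groups, Ann. of Math. 59 (1954), 177--195.

\bibitem{Stoimenow} A. Stoimenow, Tait's conjectures and odd crossing number amphicheiral knots, arXiv:0704.1941; proofs in arXiv:math/0606255.

\bibitem{Thurston} W. Thurston, Three dimensional manifolds, Kleinian groups and hyperbolic geometry, Bull. Amer. Math. Soc. 6 (1982), 357--381.

\bibitem{Waldhausen} F. Waldhausen, On irreducible 3-manifolds which are sufficiently large, Ann. of Math. 87 (1968), 56--88.

\bibitem{Wu} Y.-Q. Wu, The classification of nonsimple algebraic tangles, Math. Ann. 304 (1996), 457--480.

\end{thebibliography}

\end{document}
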